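\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Complex Rotation and $L^p$ Estimates for\\ Schr\"odinger Equations with Convex Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Zheng, Yao and Fan on the
decay of the kernel of $e^{itP(D)}$, where $P$ is a homogeneous elliptic
polynomial with a convex level hypersurface of finite type. A rotation of
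the domain of integration about the critical point, through a fixed complex
angle, makes the kernel an absolutely convergent integral, and the decay is
then read off by taking absolute values. No result on oscillatory integrals
is used. The $L^p$-$L^q$ estimates in the free case and the $L^p$ estimates
for integrable potentials follow.
\end{abstract}

\section{Introduction}

Let $P$ be a homogeneous elliptic polynomial of order $m$ on $\R^n$, positive
away from the origin, and let $D=-i\nabla$. Our subject is the Schr\"odinger
equation
\begin{equation}\tag{$*$}
\frac{\partial u}{\partial t}=(iP(D)+V)u,\qquad u(0,\cdot)=u_0\in L^p(\R^n).
\end{equation}
For $V=0$ it is solved by $e^{itP(D)}$, which is convolution with a dilate of
$\F^{-1}(e^{\pm iP})$. The decay of this kernel depends on the shape of the
hypersurface
$$
\Sigma=\{\xi\in\R^n\mid P(\xi)=1\}.
$$

The case of nonvanishing Gaussian curvature goes back to Miyachi \cite{Mi}
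and to Balabane and Emami-Rad \cite{BE}. Zheng, Yao and Fan \cite{ZYF} let
the curvature vanish, asking only that $\Sigma$ be convex and of finite type;
see \cite{DM} for recent $H^p$-$H^q$ estimates under such a hypothesis. The
results of \cite{ZYF} all rest on a pointwise bound for the kernel, their
Theorem 2.3. Its proof first integrates over $\Sigma$ by means of the theorem
of Bruna, Nagel and Wainger \cite{BNW} on Fourier transforms of surface
measures. The three resulting radial integrals are then handled by further
splitting, repeated integration by parts and van der Corput's lemma.

Our purpose is to prove the same bound with none of these tools. The phase
$\Phi=P+\langle x,\cdot\rangle$ is a convex polynomial. If $a$ is its minimum
point, we replace $\R^n$ by $a+e^{i\theta}\R^n$, where $\theta>0$ depends only
on $m$. Convexity makes the imaginary part of the phase large there, and gives
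$$
|\F^{-1}(e^{iP})(x)|\le\int_{\R^n}e^{-\frac\theta2(\Phi(y)-\min\Phi)}\,dy .
$$
The type of $\Sigma$ enters only in estimating this positive integral.

The principle that an oscillatory integral with convex phase is controlled by
sublevel sets is due to Bruna, Nagel and Wainger, and so is the use of
coefficient inequalities for convex polynomials such as \eqref{coef} below.
The closest result to the last display is Corollary 1 of Gressman \cite{Gs}.
It majorizes such an integral, with a compactly supported amplitude, by a
positive one, under conditions on the rays from the critical point; it is
derived from a general theory of integration by parts on spaces of homogeneous
type. Other real-variable routes to sublevel set bounds are those of
Greenblatt \cite{Gb}, who also works along rays, Green \cite{Gn}, and Basu,
Guo, Zhang and Zorin-Kranich \cite{BGZZ}. Moving a contour is of course
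classical; see \cite{PW} for nondegenerate saddle points in several variables.
What we add is the observation that one fixed rotation works globally, for all
$x$ and however degenerate the critical point is.

Section 2 states the kernel estimate and derives the $L^p$-$L^q$ estimates
from it. Section 3, which is self-contained, proves the kernel estimate.
Section 4 treats potentials and compares our statements with those of
\cite{ZYF}.

As in \cite{ZYF}, we assume throughout that $n\ge2$ and that $m\ge4$ is even.
We write $\F^{-1}f(x)=(2\pi)^{-n}\int e^{i\langle x,y\rangle}f(y)\,dy$, and
$p'$ is the exponent conjugate to $p$.

\section{$L^p$-$L^q$ estimates in the free case}

We first recall the geometric hypotheses. Put
$\nabla_\eta=\langle\eta,\nabla\rangle$.

\begin{definition}
The hypersurface $\Sigma$ is convex if it lies on one side of each of its
tangent hyperplanes. It has type $k$ if, for some $\delta>0$,
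$$
\sum_{j=1}^k|\nabla_\eta^jP(\xi)|\ge\delta\qquad
\text{whenever }\xi\in\Sigma\text{ and }|\eta|=1 .
$$
\end{definition}

Euler's identity gives $\langle\nabla P(\xi),\xi\rangle=m$ on the compact set
$\Sigma$, so $|\nabla P|$ lies between two positive constants there. Since
$\nabla_\eta^mP=m!P(\eta)$, type $m$ always holds, and we may suppose
$2\le k\le m$. Set
$$
h=\frac{m-2}{2(m-1)}+\frac{(m-k)(n-1)}{k(m-1)},\qquad \tau=\frac nh .
$$
Then $0<h\le\frac{n(m-2)}{2(m-1)}$, so $2<\tau<\infty$. For $1\le p\le2$ define
$q(p)$ by $\frac1{q(p)}=\frac1{\tau p}+\frac1{\tau'p'}$, and let
$$
I_p=\begin{cases}
(q(p),\infty]&\text{if }1\le p<\tau',\\[2pt]
\big(q(p),\frac{p(2-\tau')}{p-\tau'}\big)&\text{if }\tau'\le p<2,\\[2pt]
\{2\}&\text{if }p=2.
\end{cases}
$$

\begin{theorem}\label{kernel}
Let $\Sigma$ be convex and of type $k$. Then $\F^{-1}(e^{\pm iP})$ is smooth
on $\R^n$ and is $O(|x|^{-h})$ as $|x|\to\infty$. More generally, for every
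multi-index $\alpha$,
$$
D^\alpha\F^{-1}(e^{\pm iP})(x)=O\big(|x|^{-h+|\alpha|/(m-1)}\big)
\qquad\text{as }|x|\to\infty .
$$
\end{theorem}

This is the main theorem, and it is proved in Section 3.

\begin{theorem}\label{pq}
Let $\Sigma$ be convex and of type $k$. For $1\le p\le2$ and $q\in I_p$,
$$
\|e^{itP(D)}\|_{L^p\text{-}L^q}\le C|t|^{\frac nm(\frac1q-\frac1p)}
\qquad(t\ne0).
$$
\end{theorem}

\begin{proof}
By scaling we may take $t=\pm1$. Theorem \ref{kernel} puts the kernel in $L^s$
for all $s>\tau$, so Young's inequality gives boundedness when
$(\frac1p,\frac1q)$ lies in the triangle
$\{(a,b)\in[0,1]^2\mid a-b>1/\tau'\}$. Plancherel's theorem gives it at
$(\frac12,\frac12)$, and the Riesz--Thorin theorem gives it on every segment
from this point to the triangle. These segments cover the quadrilateral with
vertices
$$
(\tfrac12,\tfrac12),\quad(1,\tfrac1\tau),\quad(1,0),\quad(\tfrac1{\tau'},0),
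$$
except for the two sides issuing from $(\frac12,\frac12)$, of which only that
vertex is retained. Those sides have the equations $q=q(p)$ and
$q=\frac{p(2-\tau')}{p-\tau'}$, so the set covered is exactly
$\{(\frac1p,\frac1q)\mid q\in I_p\}$.
\end{proof}

\begin{corollary}\label{res}
If moreover $\frac1p-\frac1q<\frac mn$, then
$$
\|(\lambda-iP(D))^{-1}\|_{L^p\text{-}L^q}
\le C|\re\lambda|^{\frac nm(\frac1p-\frac1q)-1}\qquad(\re\lambda\ne0).
$$
\end{corollary}

\begin{proof}
For $\pm\re\lambda>0$ and $f$ in the Schwartz space $\Sw$,
\begin{equation}\label{laplace}
(\lambda-iP(D))^{-1}f=\pm\int_0^\infty e^{\mp\lambda t}e^{\pm itP(D)}f\,dt .
\end{equation}
Apply Theorem \ref{pq} under the integral.
\end{proof}

\section{The proof of Theorem \ref{kernel}}

Let $K=\F^{-1}(e^{iP})$. The other kernel is $\overline{K(-x)}$, so it is
enough to treat $K$. Polynomials, including $\langle x,\cdot\rangle$, are
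extended holomorphically to $\C^n$.

\medskip
\noindent\emph{Step 1. Rotation.} We claim that for every $a\in\R^n$ and every
$z=e^{i\theta}$ with $0<\theta<\pi/2m$,
\begin{equation}\label{rot}
K(x)=\Big(\frac z{2\pi}\Big)^n\int_{\R^n}
e^{iP(a+zy)+i\langle x,a+zy\rangle}\,dy .
\end{equation}
Let $0<\varepsilon\le1$. For real $z>0$, a change of variables gives
\begin{equation}\label{roteps}
\F^{-1}(e^{(i-\varepsilon)P})(x)=\Big(\frac z{2\pi}\Big)^n\int_{\R^n}
e^{(i-\varepsilon)P(a+zy)+i\langle x,a+zy\rangle}\,dy .
\end{equation}
For complex $z$, the real part of the exponent on the right is
$$
-(\im z^m+\varepsilon\re z^m)P(y)+O\big((1+|y|)^{m-1}\big),
$$
uniformly in $\varepsilon$ and for bounded $z$ and $x$. Since
$P(y)\ge c|y|^m$, the right side of \eqref{roteps} is holomorphic in $z$ near
the sector $\{z\neq0\mid 0\le\arg z\le\pi/2m\}$. By the identity theorem,
\eqref{roteps} holds on that sector.

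Now fix $z=e^{i\theta}$. As $\im z^m>0$ and $\re z^m>0$, the integrand is
bounded by $Ce^{-c|y|^m}$, uniformly in $\varepsilon$ and for bounded $x$. As
$\varepsilon\to0$, the right side of \eqref{roteps} therefore tends locally
uniformly to that of \eqref{rot}, while the left side tends to $K$ in $\Sw'$.
This proves \eqref{rot}. The same bound allows differentiation under the
integral in \eqref{rot}, so $K\in C^\infty(\R^n)$.

\medskip
\noindent\emph{Step 2. The imaginary part of the phase.} For $\xi\in\Sigma$
write Taylor's formula as
$$
P(\xi+y)=1+Q_1(y)+Q(y),\qquad Q=\sum_{j=2}^mQ_j,\qquad
Q_j(y)=\frac1{j!}\nabla_y^jP(\xi).
$$
All constants below are independent of $\xi$.

The tangent hyperplane at $\xi$ is $\{Q_1=m\}$. Since $\Sigma$ lies on one
side of it and $\Sigma=-\Sigma$, we have $|Q_1|\le m$ on $\Sigma$. By
homogeneity,
\begin{equation}\label{support}
P\ge(Q_1/m)^m\quad\text{on }\R^n,
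\end{equation}
with equality on the line through $0$ and $\xi$. Thus $P$ is a supremum of
convex functions, and is convex.

Consequently, for each $y\in\R^n$, the polynomial
$g(t)=Q(ty)=\sum_{j=2}^mQ_j(y)t^j$ is convex, with $g(0)=g'(0)=0$. Hence
$0\le g\le g(1)$ on $[0,1]$, and $g'(1)\ge g(1)$. All norms on the polynomials
of degree at most $m$ in $t$ are equivalent, so these two facts give
\begin{equation}\label{coef}
\sum_{j=2}^m|Q_j(y)|\le MQ(y),\qquad \sum_{j=2}^mjQ_j(y)\ge Q(y),
\end{equation}
where $M$ depends only on $m$. Fix $\theta\in(0,\pi/2m)$ with
$Mm^3\theta^2\le\frac12$. Since $|\sin j\theta-j\theta|\le m^3\theta^3$, we get
\begin{equation}\label{imag}
\im Q(e^{i\theta}y)=\sum_{j=2}^m\sin(j\theta)\,Q_j(y)
\ge(\theta-Mm^3\theta^3)\,Q(y)\ge\frac\theta2\,Q(y).
\end{equation}

\medskip
\noindent\emph{Step 3. The size of $Q$.} We show that
\begin{equation}\label{size}
Q(y)\ge c\,\big(Q_1(y)^2+|y|^k\big)\qquad(y\in\R^n).
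\end{equation}
With $\ell=Q_1(y)/m$, \eqref{support} and Bernoulli's inequality give
$$
P(\xi+y)\ge(1+\ell)^m=(1+2\ell+\ell^2)^{m/2}\ge1+m\ell+\tfrac m2\ell^2 ,
$$
that is, $Q\ge Q_1^2/2m$. Together with \eqref{coef}, this shows that for
$|\eta|=1$ and $r\ge0$,
$$
Q(r\eta)\ge c\,\Big(r^2Q_1(\eta)^2+\sum_{j=2}^mr^j|Q_j(\eta)|\Big).
$$
By the type condition, one of $|Q_1(\eta)|,\dots,|Q_k(\eta)|$ is at least
$\delta/(k\cdot k!)$. Hence $Q(r\eta)\ge cr^k$ for $r\le1$. For $r\ge1$, the
term with $Q_m=P$ gives $Q(r\eta)\ge cr^m\ge cr^k$. This proves \eqref{size}.

\medskip
\noindent\emph{Step 4. Conclusion.} Given $x\ne0$, let $a$ be a minimum point
of $P+\langle x,\cdot\rangle$, so that $\nabla P(a)=-x$. Write $a=\rho\xi$ with
$\rho>0$ and $\xi\in\Sigma$. Then $x=-\rho^{m-1}\nabla P(\xi)$, so $|x|$ is
comparable to $\rho^{m-1}$, and
$$
P(a+\rho w)+\langle x,a+\rho w\rangle=\rho^m\big(Q(w)+1-m\big)
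\qquad(w\in\C^n).
$$
Use this $a$ in \eqref{rot}, replace $y$ by $\rho y$, and take absolute values.
In orthonormal coordinates $y=(y_1,y')$ with first axis along $\nabla P(\xi)$,
\eqref{imag} and \eqref{size} give
$$
|K(x)|\le\rho^n\int_{\R^n}e^{-\frac\theta2\rho^mQ(y)}\,dy
\le\rho^n\int_{\R^n}e^{-c\rho^m(y_1^2+|y'|^k)}\,dy
=C\rho^{\,n-\frac m2-\frac{m(n-1)}k}.
$$
The last exponent equals $-(m-1)h$. Hence $|K(x)|\le C|x|^{-h}$.

For $D^\alpha K$, differentiate \eqref{rot} before choosing $a$. This inserts
in the last integral a factor at most $C\rho^{|\alpha|}(1+|y|)^{|\alpha|}$.
When $\rho\ge1$, the substitution $y=(\rho^{-m/2}v_1,\rho^{-m/k}v')$ has
$|y|\le|v|$, so the bound is only multiplied by $C\rho^{|\alpha|}$, which is at
most $C|x|^{|\alpha|/(m-1)}$. \qed

\section{$L^p$ estimates with integrable potentials}

As in \cite{ZYF}, we pass to $(*)$ through integrated groups. We perturb the
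group rather than its resolvent, using the classical Dyson--Phillips series
under an integrability condition of Miyadera--Voigt type \cite{Vo}.

\begin{definition}
An operator $G$ generates a $\beta$-times integrated semigroup $T$ if $T(t)$,
$t\ge0$, is a strongly continuous family of bounded operators with
$\|T(t)\|\le Ce^{\omega t}$ for some $\omega\ge0$, every $\lambda>\omega$ is in
the resolvent set of $G$, and
$$
(\lambda-G)^{-1}f=\lambda^\beta\int_0^\infty e^{-\lambda t}T(t)f\,dt .
$$
If $G$ and $-G$ both do so, $G$ generates a $\beta$-times integrated group.
\end{definition}

Give $P(D)$ and multiplication by $V$ their maximal domains in $L^p(\R^n)$.
For $1<p<\infty$ the former is $W^{m,p}(\R^n)$. Put
$n_p=n|\frac12-\frac1p|$. We quote two results, neither of which involves the
geometry of $\Sigma$.

\begin{lemma}\label{quoted}
{\rm(a) (Hieber \cite{Hi})} For $1\le p<\infty$ and $\beta>n_p$, the operator
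$iP(D)$ generates a $\beta$-times integrated group on $L^p(\R^n)$.

{\rm(b) (van Neerven and Straub \cite[Theorem 1.1]{NS})} Let a densely defined
operator $G$ generate a $\gamma$-times integrated semigroup bounded by
$Ce^{\omega_0t}$, and let $\beta>\gamma$, $\omega>\omega_0\ge0$. For every
$u_0$ in the domain of the fractional power $(\omega-G)^\beta$, the problem
$u'=Gu$, $u(0)=u_0$ has a unique mild solution on $[0,\infty)$, and its
exponential type is at most $\omega_0$.
\end{lemma}

For $1\le p\le2$, let $I_p'$ be the set of $s$ such that
$\frac1s=\frac1p-\frac1q$ for some $q\in I_p$. This is the set so named in
\cite{ZYF}.

\begin{theorem}\label{pot}
Let $\Sigma$ be convex and of type $k$, let $1\le p<\infty$, and let
$\beta>n_p$. Let $V=V_1+V_2$, where $V_j\in L^{s_j}(\R^n)$,
$s_j\in I'_{\min(p,p')}$ and $s_j>n/m$.

{\rm(a)} For $p\le2$, the operator $iP(D)+V$ generates a $\beta$-times
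integrated group on $L^p(\R^n)$.

{\rm(b)} For $p>2$, the same is true of its extension
$(-iP(D)+\overline V)^*$. The two operators coincide if $s_1,s_2\ge p$.
\end{theorem}

\begin{proof}
(a) Put $A=iP(D)$. We treat $A+V$; the argument for $-A-V$ is identical. Let
$T_0$ be the $\beta$-times integrated semigroup generated by $A$, and let
$W(t)=Ve^{itP(D)}$. Theorem \ref{pq} and H\"older's inequality give
$$
\|W(t)\|_{L^p\text{-}L^p}\le w(t):=C\big(t^{-n/(ms_1)}+t^{-n/(ms_2)}\big)
\qquad(t>0).
$$
The map $t\mapsto W(t)f$ is continuous on $(0,\infty)$ for $f\in\Sw$, and hence
for $f\in L^p$. Since $s_j>n/m$, we can take $\omega$ so large that
$\|T_0(t)\|\le Ce^{\omega t}$ and $\int_0^\infty e^{-\omega t}w(t)\,dt\le\frac12$.

For $\lambda>\omega$, the Laplace transform of $W$ is $V(\lambda-A)^{-1}$. On
$\Sw$ this follows from \eqref{laplace}, and it extends to $L^p$ because $V$ is
closed. This operator has norm at most $\frac12$, so
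\begin{equation}\label{neumann}
(\lambda-A-V)^{-1}=(\lambda-A)^{-1}\sum_{j\ge0}\big(V(\lambda-A)^{-1}\big)^j .
\end{equation}
Define $T_{j+1}(t)f=\int_0^tT_j(t-s)W(s)f\,ds$. By induction, $T_j$ is strongly
continuous and $\|T_j(t)\|\le C2^{-j}e^{\omega t}$. Thus $\sum_jT_j$ is strongly
continuous and exponentially bounded, and its Laplace transform is
$\lambda^{-\beta}$ times \eqref{neumann}.

(b) By (a), the densely defined operator $B=-iP(D)+\overline V$ generates a
$\gamma$-times integrated group on $L^{p'}$, where we take $n_p<\gamma<\beta$.
Convolution with $t^{\beta-\gamma-1}/\Gamma(\beta-\gamma)$ yields $\beta$-times
integrated semigroups for $\pm B$ that are continuous in operator norm. Their
adjoints are therefore $\beta$-times integrated semigroups generated by
$\pm B^*$. Integration by parts shows that $A+V\subset B^*$.

Suppose $s_j\ge p$, and put $\frac1{q_j}=\frac1p-\frac1{s_j}$. Sobolev's
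embedding gives $W^{m,p}\subset L^{q_j}$, so by scaling
$\|(\lambda-A)^{-1}\|_{L^p\text{-}L^{q_j}}\le C\lambda^{n/(ms_j)-1}$ for
$\lambda>0$. For large $\lambda$ we then have
$\|V(\lambda-A)^{-1}\|_{L^p\text{-}L^p}<1$, so $\lambda-A-V$ is onto. Its
extension $\lambda-B^*$ is injective, and hence the two are equal.
\end{proof}

\begin{corollary}\label{sol}
Under the hypotheses of Theorem \ref{pot}, with $s_1,s_2\ge p$, put
$G=iP(D)+V$. There are $C,\omega>0$ such that, whenever $u_0$ is in the domains
of both $(\omega-G)^\beta$ and $(\omega+G)^\beta$, the problem $(*)$ has a
unique mild solution $u\in C(\R,L^p(\R^n))$, and
$$
\|u(t,\cdot)\|_{L^p}\le Ce^{\omega|t|}\,\|(\omega\mp G)^\beta u_0\|_{L^p}
\qquad(\pm t\ge0).
$$
\end{corollary}

\begin{proof}
The domain of $G$ contains $\Sw$, so it is dense. Use Theorem \ref{pot} with an
order $\gamma\in(n_p,\beta)$, and apply Lemma \ref{quoted}(b) to $\pm G$. The
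powers $(\omega\mp G)^\beta$ have bounded inverses, so the inequality follows
from the closed graph theorem for the map $u_0\mapsto e^{-\omega|t|}u$ on each
half-line.
\end{proof}

We close by relating these statements to those of \cite{ZYF}.

1) Theorem \ref{kernel} is their Theorem 2.3, together with the derivative
bounds noted at the end of their Section 3. Theorem \ref{pq} and Corollary
\ref{res} are their Theorems 2.4 and 2.5. The hypotheses, exponents and ranges
are unchanged.

2) Theorem \ref{pot} contains their Theorems 4.4 and 4.6. Corollary \ref{sol}
corresponds to their Theorem 4.8, with the signs in the fractional powers taken
as in \cite{NS}.

3) In Section 4 the order $\beta>n_p+1$ of \cite{ZYF} has become $\beta>n_p$,
as in the free case. The reason is that the series $\sum_jT_j$ avoids the
recovery of the group from resolvent bounds.

\end{document}
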